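\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ast}{\mathop{\mbox{\Large$\ast$}}}

\title{A short proof of Brinkmann's theorem\\ on splittings of mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkmann sorted the free group automorphisms whose mapping tori split over
$\Z$ into six cases. We obtain all six from a single recursion, with closed
formulas in each.
\end{abstract}

\section*{Introduction}

Throughout, $F$ is a nonabelian free group of finite rank, $\phi$ is an
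automorphism of $F$, and
\[
M_\phi=\langle\,F,t\mid tgt^{-1}=\phi(g),\ g\in F\,\rangle
\]
is its mapping torus. A group \emph{splits over $\Z$} if it is an HNN
extension or a nontrivial amalgam with infinite cyclic edge group.

Brinkmann \cite{Br02} characterized the automorphisms for which $M_\phi$
splits over $\Z$ by a list of normal forms. His proof has six cases,
according to the type of the splitting and the way $t$ acts on its
Bass--Serre tree $T$. In each case he constructs a special lift of
$F\backslash T$. In four of them he then computes $\phi$ and proves the
converse by Tietze transformations. The other two are given in outline.

The proof below treats all cases together. We assign to each vertex $x$ of
$F\backslash T$ its own stable letter $t_x\in Ft$, and we \emph{define} the
generators of $F$ by the recursion
\[
a_{i+1}=t_{y_i}\,a_i\,t_{x_i}^{-1},
\]
where $x_i$ and $y_i$ are the ends of the $i$th edge. Their images under
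$\phi$ are then known from the start. A spanning tree is chosen only
afterwards, so that axes and translation lengths play no role. For the
converse, the same formulas define an action of $t$ on a tree, and no Tietze
transformations are needed. The only outside result used in the proof is the
structure theorem of Bass--Serre theory.

Some of the ingredients are known. The fact that $T$ is a cocompact free
splitting of $F$ (Lemma~\ref{quot}) goes back to Kapovich and Kleiner
\cite{KK} and to \cite{Br02}; for more general statements see
\cite[Section~2.2]{Da}, \cite{CL} and \cite{AM}. We include a proof. Bass and
Jiang \cite{Ba,BJ} describe automorphisms that preserve a tree by means of a
twisting element at each end of each edge. Formula \eqref{nf} is a description
of this kind in which all the twisting lies on one edge. The idea of carrying
one edge around its orbit is Brinkmann's, and when there is only one vertex
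our recursion is his. What we add is the use of the letters $t_x$ at both ends
of every edge, before any spanning tree is fixed, and the resulting closed
formulas.

Section~\ref{main} proves the classification (Theorem~\ref{splitthm}) and
recovers the formulas of \cite{Br02} from it; section numbers refer to the
arXiv version of that paper. Two of its displays need correction. In one, two
conjugations are inverted, and in the other a factor is missing.
Section~\ref{examples} gives two examples, the second of which shows that the
theorem is false without that factor.

\section{Splittings of $M_\phi$ over $\Z$}\label{main}

All graphs are oriented, and all actions preserve orientation. We use
Bass--Serre theory \cite[I.4, I.5]{Se} in the following two forms.

First, splittings of a group over $\Z$ correspond to actions on trees with
one orbit of edges, infinite cyclic edge stabilizers, and no vertex of valence
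one. There is one orbit of vertices for an HNN extension, and there are two
for an amalgam.

Second, let $\Gamma$ be a connected graph with edges $e_0,\dots,e_{N-1}$,
where $e_i$ runs from $x_i$ to $y_i$, and let $S$ be a spanning tree. Suppose
that $F$ acts on a tree, freely on the edges, with quotient $\Gamma$. Suppose
that each vertex $x$ has a lift $\tilde x$ with stabilizer $F_x$, and that
each $e_i$ has a lift $E_i$ running from $\tilde x_i$ to $a_i^{-1}\tilde y_i$,
where $a_i\in F$ is trivial for $e_i\in S$. Then
\begin{equation}\label{dec}
F=\Bigl(\Ast_x F_x\Bigr)\ast\langle\,a_i : e_i\not\in S\,\rangle,
\qquad a_i=1\text{ for }e_i\in S\qquad(0\le i<N),
\end{equation}
the last factor being free on the elements listed. Conversely, every
decomposition \eqref{dec} comes from such an action. The groups $F_x$ may be
trivial. The valence of $\tilde x$ is $|F_x|$ times that of $x$, so the tree
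has no vertex of valence one if and only if
\begin{equation}\label{nondeg}
F_x\neq1\quad\text{whenever $x$ has valence one in $\Gamma$.}
\end{equation}

\begin{lem}\label{quot}
Let $M_\phi$ act on a tree $T$ with one orbit of edges, cyclic edge
stabilizers, and no vertex of valence one. Then $F$ fixes no vertex and
$F\backslash T$ is finite. The edge stabilizers are infinite and meet $F$
trivially.
\end{lem}

\begin{proof}
If the fixed set of $F$ is nonempty, it is an $M_\phi$-invariant subtree. It
contains no edge, since $F$ is not cyclic. If it were a single vertex, all
edges would meet that vertex, and their other ends would have valence one. So
it is empty.

Fix a vertex $P$ and an edge $E$. The $F$-translates of the segments $[P,gP]$,
for $g$ in a basis of $F$, form a subtree $T_0$ whose edges lie in finitely
many of the orbits $Ft^iE$, $i\in\Z$. If these orbits were all distinct, the
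$F$-invariant subtrees $T_0$ and $t^jT_0$ would share no edge for large $j$,
and $F$ would fix the unique vertex of $T_0$ closest to $t^jT_0$. Hence
$Ft^NE=FE$ for some $N\geq1$, and $F\backslash T$ is finite. The cyclic
stabilizer of $E$ therefore maps nontrivially, and so injectively, to
$M_\phi/F=\Z$.
\end{proof}

\subsection{The normal form}\label{general}

A \emph{rotating graph} is a finite connected graph $\Gamma$ with an
automorphism $\sigma$ that permutes its $N\geq1$ edges in a single cycle. For
all $i\in\Z$ we write $e_i=\sigma^ie_0$, and $x_i$, $y_i$ for the initial and
terminal vertices of $e_i$. By Lemma~\ref{quot}, a splitting of $M_\phi$ over
$\Z$ gives a rotating graph $\Gamma=F\backslash T$, with $\sigma$ induced
by $t$.

\begin{prop}\label{key}
Let $(\Gamma,\sigma)$ be a rotating graph, and let $S$ be any spanning tree
of $\Gamma$. Then $M_\phi$ has a splitting over $\Z$ with rotating graph
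$(\Gamma,\sigma)$ if and only if there are a decomposition \eqref{dec}
satisfying \eqref{nondeg} and elements $c_x\in F$, $v\in F_{x_0}$,
$w\in F_{y_0}$ such that
\begin{equation}\label{nf}
\phi(F_x)=c_x^{-1}F_{\sigma x}\,c_x,\qquad
\phi(a_i)=c_{y_i}^{-1}\,a_{i+1}\,c_{x_i}
\end{equation}
for all vertices $x$ and all $0\le i<N$, where $a_N$ stands for $wa_0v$.
\end{prop}

\begin{proof}
Let $T$ be the tree of such a splitting. For each vertex $x$ of $\Gamma$,
choose any lift $\tilde x$, and then any $t_x\in Ft$ with
$t_x\tilde x=\widetilde{\sigma x}$. Choose a lift $E_0$ of $e_0$ starting at
$\tilde x_0$, and write its terminal vertex as $a_0^{-1}\tilde y_0$ with
$a_0\in F$. For $0\le i<N$, put
\begin{equation}\label{rec}
E_{i+1}=t_{x_i}E_i,\qquad a_{i+1}=t_{y_i}\,a_i\,t_{x_i}^{-1}.
\end{equation}
By induction, $a_i\in F$, and $E_i$ is a lift of $e_i$ running from
$\tilde x_i$ to $a_i^{-1}\tilde y_i$.

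For arbitrary $g_x\in F$, all of this is preserved by the substitution
\[
\tilde x\to g_x\tilde x,\qquad t_x\to g_{\sigma x}t_xg_x^{-1},\qquad
E_i\to g_{x_i}E_i,\qquad a_i\to g_{y_i}a_ig_{x_i}^{-1}.
\]
As $S$ is a tree, we can solve the equations $g_{x_i}=g_{y_i}a_i$ for
$e_i\in S$, $0\le i<N$. So we may assume that these $a_i$ are trivial, and
then \eqref{dec} and \eqref{nondeg} hold.

Write $t_x=c_xt$. The identities $t_xF_xt_x^{-1}=F_{\sigma x}$ and \eqref{rec}
become \eqref{nf}. Since $E_N$ and $E_0$ lift the same edge, $vE_N=E_0$ for
some $v\in F$. Comparing initial vertices gives $v\in F_{x_0}$. Comparing
terminal vertices shows that $w=a_Nv^{-1}a_0^{-1}$ lies in $F_{y_0}$.

For the converse, let $T$ be the $F$-tree of \eqref{dec}. Put $E_N=v^{-1}E_0$;
this edge runs from $\tilde x_0$ to $a_N^{-1}\tilde y_0$. For $g\in F$ and
$0\le i<N$, define
\[
t(g\tilde x)=\phi(g)\,c_x^{-1}\,\widetilde{\sigma x},\qquad
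t(gE_i)=\phi(g)\,c_{x_i}^{-1}E_{i+1}.
\]
This is a bijection on edges. By the first half of \eqref{nf}, it is well
defined and bijective on vertices. It visibly respects initial vertices, and
it respects terminal vertices because the second half of \eqref{nf} gives
\[
t(a_i^{-1}\tilde y_i)=\phi(a_i)^{-1}c_{y_i}^{-1}\,\tilde y_{i+1}
=c_{x_i}^{-1}a_{i+1}^{-1}\,\tilde y_{i+1}.
\]
Since $tg=\phi(g)t$ on $T$, we have an action of $M_\phi$ in which $t$ induces
$\sigma$. In particular there is one orbit of edges. The stabilizer of $E_0$
meets $F$ trivially, so it embeds in $\Z$, and it is nontrivial because
$t^NE_0\in FE_0$. By \eqref{nondeg}, no vertex has valence one.
\end{proof}

It remains to write down the elements $c_x$. For the edges of $S$, formula
\eqref{nf} reads
\begin{equation}\label{tree}
c_{y_i}=a_{i+1}\,c_{x_i}\qquad(e_i\in S,\ 0\le i<N).
\end{equation}
These equations determine the $c_x$ up to a common right factor $g\in F$.
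Replacing each $c_x$ by $c_xg$ amounts to replacing $t$ by $g^{-1}t$, which
composes $\phi$ with an inner automorphism. So one solution of \eqref{tree}
for each $\Gamma$ will suffice.

Given coprime integers $m\geq1$ and $\rho$, let $0\le d<m$ satisfy
$d\rho\equiv1\pmod m$, and let $\eps=\eps_{m,\rho}$ be the indicator function
of
\[
I=\{\,-1-j\rho : 0\le j<d\,\}\subset\Z/m.
\]
Thus $\eps=0$ if $m=1$. If $m>1$, the set $I-\rho$ is obtained from $I$ by
exchanging $-1$ for $-2\notin I$, so
\begin{equation}\label{eps}
\eps(i+\rho)-\eps(i)=
\begin{cases}
0&\text{if }0\le i<m-2,\\
1&\text{if }i=m-2.
\end{cases}
\end{equation}

\subsection{HNN extension}

Suppose that $\sigma$ has one orbit of vertices. We identify it with $\Z/m$ so
that $e_i$ runs from $i$ to $i+\rho$. Then $N=km$ for some $k\geq1$, and
$\Gamma$ is connected exactly when $m$ and $\rho$ are coprime. Condition
\eqref{nondeg} is vacuous.

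The edges $e_0,\dots,e_{m-1}$ form a circuit through all vertices, so
$e_0,\dots,e_{m-2}$ form a spanning tree $S$. Put $a=a_{m-1}$ and
$\eps=\eps_{m,\rho}$. By \eqref{eps}, the elements $c_i=a^{\eps(i)}$ solve
\eqref{tree}. The normal form is
\begin{equation}\tag{H}\label{H}
\begin{gathered}
F=F_0\ast\dots\ast F_{m-1}\ast\langle a_{m-1},\dots,a_{km-1}\rangle,\\
\phi(F_i)=a^{-\eps(i)}F_{i+1}\,a^{\eps(i)},\qquad
\phi(a_i)=a^{-\eps(i+\rho)}a_{i+1}\,a^{\eps(i)}.
\end{gathered}
\end{equation}
Here the $F_i$ are indexed by $\Z/m$, we have $a_i=1$ for $i<m-1$, and
$a_{km}=wa_0v$ with $v\in F_0$ and $w\in F_\rho$.

\begin{rem}\label{dictH}
For $m=1$, this is the elliptic case \cite[1.1.1]{Br02}. For $m>1$ and
$\rho=1$ we have $I=\{m-1\}$, and \eqref{H} is the list in
\cite[1.1.2]{Br02}, except that the last line $\phi(a_{km-1})=wva_{m-1}$ is
printed there without $w$; see Example~\ref{needw}. Reversing the edges
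changes the sign of $\rho$. The values $\rho\not\equiv\pm1$ make up the case
outlined in \cite[1.1.3]{Br02}.
\end{rem}

\subsection{Amalgamated free product}

Suppose that $\sigma$ has two orbits of vertices, $V_i$ ($i\in\Z/m$) and $W_j$
($j\in\Z/n$), with $e_i$ running from $V_i$ to $W_i$. The graph is connected
exactly when $m$ and $n$ are coprime, and then $N=kmn$ for some $k\geq1$.
Reversing the edges if necessary, we take $m\le n$.

The edges $e_0,\dots,e_{n-1}$ form $m$ disjoint stars. Once these are
contracted, the edge $e_{n+j}$, $0\le j\le m-2$, joins $V_{j+n}$ to $V_j$, so
these edges form the tree of the previous subsection with $\rho=n$. Hence
$e_0,\dots,e_{m+n-2}$ form a spanning tree $S$. Put $a=a_{m+n-1}$ and
$\eps=\eps_{m,n}$, and let $h_j$ be the $n$-periodic sequence with
\[
h_j=a_{j+1}\,a^{-\eps(j)}\qquad(0\le j<n).
\]
Then $c_{V_i}=a^{-\eps(i)}$ and $c_{W_j}=h_j$ solve \eqref{tree}: for the
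first $n$ edges by definition, and for the others by \eqref{eps}. The normal
form is
\begin{equation}\tag{A}\label{A}
\begin{gathered}
F=\Bigl(\Ast_iF_{V_i}\Bigr)\ast\Bigl(\Ast_jF_{W_j}\Bigr)\ast
\langle a_{m+n-1},\dots,a_{kmn-1}\rangle,\\
\phi(F_{V_i})=a^{\eps(i)}F_{V_{i+1}}a^{-\eps(i)},\qquad
\phi(F_{W_j})=h_j^{-1}F_{W_{j+1}}h_j,\\
\phi(a_i)=h_i^{-1}a_{i+1}\,a^{-\eps(i)}.
\end{gathered}
\end{equation}
Here $a_i=1$ for $i<m+n-1$, and $a_{kmn}=wv$ with $v\in F_{V_0}$ and
$w\in F_{W_0}$. We include in \eqref{A} the condition \eqref{nondeg}, which
excludes trivial amalgams: $F_{W_0}\neq1$ if $km=1$, and $F_{V_0}\neq1$ if
$kn=1$.

\begin{rem}\label{dictA}
The generators used in \cite[1.2]{Br02} are $b_i=a_{i-n}^{-1}a_i$. This is a
triangular change of basis in the last factor of \eqref{A}, with
$b_{m+n-1}=a$, and the formulas for $\phi(a_i)$ and $a_N$ are equivalent to
\[
\phi(b_i)=a^{\eps(i-n)}\,b_{i+1}\,a^{-\eps(i)}\quad(n\le i<N),\qquad
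b_N=b_{N-n}^{-1}\cdots b_{2n}^{-1}b_n^{-1}wv.
\]
For $m=1$ we obtain the elliptic case \cite[1.2.1]{Br02}.

For $m>1$ and $n\equiv1\pmod m$ we have $I=\{m-1\}$ and $b_n=1$, and we obtain
the images of the generators listed in \cite[1.2.2]{Br02}. In place of
$F_{W_j}$, that case uses $\phi^j(F_{W_0})=q_jF_{W_j}q_j^{-1}$, where $q_0=1$
and $q_{j+1}=\phi(q_j)a^{\eps(j)}$. For $j<n$, the element $q_j$ is a word in
the $a_i$ with $i\le m+n-2+j<N$, so either family of subgroups may be used in
the free product. The two cycles of factors close up by
\[
\phi^m(F_{V_0})=aF_{V_0}a^{-1},\qquad \phi^n(F_{W_0})=q_nF_{W_0}q_n^{-1},
\]
where $q_n=\phi^{n-m}(a)\cdots\phi^{m+1}(a)\phi(a)$. The statement in
\cite[1.2.2]{Br02} has the inverses of these two conjugators. The
presentation of $M_\phi$ given later in that subsection agrees with ours.

The values $n\not\equiv1\pmod m$ make up the case outlined in
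\cite[1.2.3]{Br02}.
\end{rem}

\subsection{Summary}

Every vertex of a rotating graph lies in the orbit of $x_0$ or of $y_0$, so we
have listed all rotating graphs. Proposition~\ref{key} now gives Brinkmann's
theorem, whose six cases are those of Remarks~\ref{dictH} and~\ref{dictA}. The
inner automorphism in the statement is implicit in \cite{Br02}, in the choice
of $t$.

\begin{thm}\label{splitthm}
The group $M_\phi$ splits over $\Z$ if and only if $\phi$, composed with a
suitable inner automorphism, has the form \eqref{H} or \eqref{A}. The form
\eqref{H} corresponds to HNN extensions, and the form \eqref{A} to nontrivial
amalgams.\qed
\end{thm}

\begin{rem}\label{pres}
The splitting itself can be read from \eqref{rec}. Let $m$ and $n$ be the
lengths of the orbits of $x_0$ and $y_0$, and put $r=t_{x_{m-1}}\cdots t_{x_0}$
and $s=t_{y_{n-1}}\cdots t_{y_0}$, where $t_x=c_xt$. The stabilizers of
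$\tilde x_0$, $\tilde y_0$ and $E_0$ in $M_\phi$ map onto $m\Z$, $n\Z$ and
$N\Z$. They are therefore $F_{x_0}\rtimes\langle r\rangle$,
$F_{y_0}\rtimes\langle s\rangle$ and $\langle vr^{N/m}\rangle$. Iterating
\eqref{rec} gives $a_N=s^{N/n}a_0r^{-N/m}$, which is the edge relation
\begin{equation}\label{edge}
a_0\,(vr^{N/m})\,a_0^{-1}=w^{-1}s^{N/n}.
\end{equation}
\end{rem}

We also recover the following consequence. Call $\phi$ \emph{fully
irreducible} if no nontrivial proper free factor of $F$ has a $\phi$-periodic
conjugacy class.

\begin{cor}[\cite{KK,Br02}]\label{iwip}
The mapping torus of a fully irreducible automorphism has no splitting
over $\Z$.
\end{cor}

\begin{proof}
Suppose it has one. Each $F_x$ is a proper free factor by Lemma~\ref{quot},
and $\phi^N$ preserves its conjugacy class by \eqref{nf}. So all $F_x$ are
trivial, and $T\to\Gamma$ is a covering. An element $z\in Ft^N$ fixing $E_0$
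acts as a deck transformation with a fixed point, hence trivially. Since $F$
acts freely, $z$ centralizes $F$. Thus $\phi^N$ is inner, a contradiction.
\end{proof}

\section{Examples}\label{examples}

Our first example lies in a case for which \cite{Br02} gives no formula.

\begin{ex}
In \eqref{A}, take $m=3$, $n=5$, $k=1$, with all $F_x$ trivial. Then
$I=\{0,2\}$, the group $F$ has basis $a=a_7,a_8,\dots,a_{14}$, and $\phi$
sends these elements to
\[
aa_8,\quad aa_9a^{-1},\quad a_{10}a^{-1},\quad aa_{11},\quad
a_{12}a^{-1},\quad aa_{13}a^{-1},\quad aa_{14},\quad a^{-1}.
\]
By Remark~\ref{pres}, $M_\phi=\langle r,s\mid r^5=s^3\rangle$ is the group of
the $(3,5)$ torus knot. The abelianization of $\phi$ has characteristic
polynomial $\lambda^8-\lambda^7+\lambda^5-\lambda^4+\lambda^3-\lambda+1$, the
Alexander polynomial of that knot.
\end{ex}

\begin{ex}\label{needw}
We show that Theorem~\ref{splitthm} fails if $w$ is omitted from \eqref{H}
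when $m>1$ and $\rho=1$.

Let $\alpha$ be a fully irreducible automorphism of a free group $F_0$ of rank
three with no nontrivial periodic conjugacy class; these exist by \cite{GS}.
Passing to a power, assume that $\alpha$ acts trivially on $H_1(F_0;\Z/2)$.
Since $\alpha$ has no nontrivial periodic conjugacy class, the torsion-free
group $G=F_0\rtimes_\alpha\langle r\rangle$ is hyperbolic \cite{Br00}, so its
nontrivial elements have cyclic centralizers. Let $u,v$ be distinct members of
a basis of $F_0$, and put $z=vr^2$ and $z'=u^{-1}r^2$. The homomorphism
$G\to H_1(F_0;\Z/2)$ that kills $r$ shows that $z$ and $z'$ are not conjugate
and are not squares. As their $r$-exponent is $2$, each generates its own
centralizer in $G$.

Let $g\mapsto\bar g$ be an isomorphism from $F_0$ to a copy $F_1$. Define an
automorphism $\phi$ of $F=F_0\ast F_1\ast\langle a_1,a_2,a_3\rangle$ by
\[
g\mapsto\bar g,\quad \bar g\mapsto a_1^{-1}\alpha(g)a_1,\quad
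a_1\mapsto a_2a_1,\quad a_2\mapsto a_1^{-1}a_3,\quad a_3\mapsto\bar uva_1.
\]
This is \eqref{H} with $m=k=2$ and $w=\bar u$. In Remark~\ref{pres} we have
$r=a_1t^2$ and $s=trt^{-1}$, so
\[
M_\phi=\langle\,G,t\mid tz't^{-1}=z\,\rangle.
\]
Let $T$ be the tree of this splitting. By the properties of $z$ and $z'$,
distinct edges at a vertex of $T$ have distinct stabilizers. The element $z$
has $t$-exponent $4$, so it generates the stabilizer of any edge that it
fixes. Hence it fixes only $E_0$, and its centralizer in $M_\phi$ is
$\langle z\rangle$. This is also the normalizer of $\langle z\rangle$, since
conjugation preserves $t$-exponents.

Now let $T'$ be the tree of any splitting of $M_\phi$ over $\Z$. By
Lemma~\ref{quot} and Corollary~\ref{iwip}, $G$ does not split over a trivial
or infinite cyclic group, so it fixes a vertex $P$ of $T'$. Then $tP\neq P$,
and $z\in G\cap tGt^{-1}$ fixes the segment $[P,tP]$. Each edge of this
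segment has a cyclic stabilizer containing $z$, which must be
$\langle z\rangle$. As $\langle z\rangle$ is its own normalizer and there is
one orbit of edges, the segment is a single edge. The equivariant map
$T\to T'$ that sends $E_0$ to this edge is bijective on edges, and so is an
isomorphism, up to orientation.

Thus $M_\phi$ has only one splitting over $\Z$. Any normal form for $\phi$ or
$\phi^{-1}$ must therefore be \eqref{H} with $m=k=2$. If it had $w=1$, then
\eqref{edge} would make $z$ a square in $M_\phi$, which it is not.
\end{ex}

\end{document}
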